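\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nul}{\operatorname{null}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Computability of Optimal Policies in Ruin Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study an investor who repeatedly picks one of finitely many integer-valued
bets in order to minimise the probability of ruin. Optimal policies in these
solvency games may be aperiodic, and the question whether they are computable
was left open in \cite{glmow}. We prove that every solvency game has a
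computable optimal policy, and that even the set of all optimal actions is
decidable. The same holds for ruin minimisation in one-counter Markov decision
processes and games, for non-stationary finite models, and for utilities of an
accumulated reward. The result is sharp: no algorithm derives an optimal policy
from the description of a game, and no computable function bounds the time needed
for optimal play. Two of our applications use a state extension as in \cite{bj}. As a
by-product, we show that exact termination of value iteration is undecidable,
which answers a question from \cite{vw}.
\end{abstract}
\maketitle

\noindent{\small\textsc{Key words:} Markov decision process, Ruin probability,
Solvency game, Extended state space, Computable policy, Value iteration.\\
\textsc{AMS subject classifications:} 90C40, 91B30, 03D80.}

\section{Introduction}

Solvency games were introduced by Berger, Kapur, Schulman and Vazirani \cite{bksv}
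as a basic model of extreme risk aversion. In each period an investor selects a
bet from a finite menu, and her only aim is to avoid ruin. One may equally think
of an insurer who chooses among finitely many reinsurance contracts. If the menu
depends on a finite regime, one obtains the one-counter Markov decision processes
of \cite{bbekw}. An optimal stationary policy always exists, but it need not be
eventually constant \cite{bksv}. The optimal ruin probability can be approximated
to any precision, and $\varepsilon$-optimal policies can be computed \cite{bbek}.

Much less is known about exactly optimal play. Ku\v{c}era \cite{ku} conjectured
that solvency games have ultimately periodic optimal policies. This was recently
disproved by Guilmant, Luca, Mayr, Ouaknine and Worrell \cite{glmow}, whose paper
is the closest to ours. They show that an optimal policy is computable if it is
unique, or if no gain exceeds $1$, and they leave the general case open. The
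obstacle is the presence of ties. Approximation eventually reveals that one bet is
better than another, but it never confirms that two bets are equally good. For
models with regimes, Piribauer and Baier \cite{pb} showed that exact questions are
at least as hard as the Positivity problem for linear recurrences.

The question of computability has two readings, and we answer both. First, every
solvency game has a computable optimal policy, with no condition on ties or on the
gains. This remains true with regimes and against an adversary
(Corollary \ref{cor:ruin}). Second, the program for such a policy cannot be
obtained effectively from the game, and its running time can exceed any given
computable function (Corollary \ref{cor:neg}).

A related work is the treatment of risk-sensitive dividend problems by
B\"auerle and Ja\'skiewicz \cite{bj}, see also \cite{br}. They adjoin one
coordinate to the state, either the running discount factor or the rescaled sum
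of past payments. This restores an optimality equation, whose solution is
approximated by truncation and whose optimisers give the policy. Our setting resembles theirs
in two ways. For the positive result we regard the surplus, the time or the
accumulated reward as a coordinate adjoined to a finite model. The optimality
equation on the extended space then leaves only boundedly many degrees of freedom,
so that there are only boundedly many \emph{independent} false ties to refute. For
the negative result we let two coordinates like those of \cite{bj} serve as the memory of
a machine. A recursion similar to the one \cite{bj} exploits for the power utility, taken
with exponent two, then gives the iterates of a Bellman operator in closed form.

Section 2 describes the models and our assumptions. Section 3 contains the
computability theorem and its applications. In Section 4 we build solvency games
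whose optimal policies reproduce the output of a given machine. Section 5 applies
the same construction to value iteration, and Section 6 lists some remaining
questions.

\section{The Model}

A \emph{solvency game} is a finite family $(q_a)_{a\in A}$ of finitely supported
probability distributions on $\Z$ with rational weights. If the capital is
$x_k\ge0$ and the bet $a$ is chosen, then $x_{k+1}=x_k+Z_{k+1}$, where $Z_{k+1}$
has law $q_a$ given the past. Policies may depend on the history and may be
randomised. With $\tau:=\inf\{k: x_k<0\}$, the problem is to attain
$$\psi(x):=\inf_\pi \PP_x^\pi(\tau<\infty).$$
We put $\psi(x)=1$ for $x<0$. In \cite{bksv,glmow} ruin already occurs at $0$,
which only shifts the capital by one.

In a \emph{surplus model with regimes} there is also a finite set $S$ of regimes.
Each regime has its own finite set of actions, and an action determines a finitely
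supported rational joint law of the next regime and the gain. In some regimes the
action may be chosen by an adversary who wants ruin to occur. For gains in
$\{-1,0,1\}$ these are the one-counter Markov decision processes and turn-based
stochastic games of \cite{bbekw,bbek}.

It is convenient to work in a larger class. A \emph{layered model} has a state
space $X$ which is a disjoint union of finite layers $X_0,X_1,\ldots$ Each state
$x$ belongs to the controller or to the adversary and has a finite non-empty
action set $A(x)$. An action $a$ causes a cost $c(x,a)\ge0$ and leads to $x'$ with
probability $q(x'|x,a)$. These probabilities sum to at most one, and with the
remaining probability the process stops. From $X_n$ only states in
$X_{\le n+1}:=X_0\cup\ldots\cup X_{n+1}$ can be reached in one step. All data are
rational, and those of the $n$th layer are computable from $n$. The controller
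minimises the expected total cost and the adversary maximises it.

For $u:X\to[0,\infty]$ put
$$L_au(x):=c(x,a)+\sum_{x'}q(x'|x,a)u(x').$$
Let $Tu(x)$ be the minimum of $L_au(x)$ over $a\in A(x)$ in the states of the
controller, and the maximum in those of the adversary. The truncated values $T^k0$
increase with $k$, and we denote their limit by $J$. We impose two assumptions.
\begin{itemize}
\item[(A1)] There is $d\in\N$ such that $|X_n|\le d$ for all $n$.
\item[(A2)] $J$ is finite, and some algorithm computes from $(x,j)$ a rational
number $J^{(j)}(x)$ with $|J^{(j)}(x)-J(x)|\le2^{-j}$.
\end{itemize}
We call $A^*(x):=\{a\in A(x): L_aJ(x)=J(x)\}$ the set of \emph{optimal actions}.
A stationary policy of the controller is \emph{optimal} if it is optimal for every
initial state. It is \emph{computable} if some program returns its action on
input $x$.

\begin{remark}\label{rem:ruin}
A surplus model with regimes is a layered model. Let $m\ge1$ be an upper bound for
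the gains and put $X_n:=S\times\{nm,\ldots,nm+m-1\}$. Stop the process at ruin, and
let $c(x,a)$ be the probability of ruin in the next step. Then the expected total
cost is the ruin probability, and (A1) holds with $d=m|S|$.

For (A2) we use the main theorem of \cite{bbek}. It provides an algorithm which,
given a turn-based one-counter stochastic game, an initial configuration and a
rational $\varepsilon>0$, computes the value for the objective of hitting zero up
to an error $\varepsilon$. This covers our models, since a gain can be split into
unit steps by means of auxiliary regimes.
\end{remark}

\section{Models of Bounded Width}

Throughout this section we fix a layered model which satisfies (A1) and (A2).

\subsection{Optimality equation and the linear relations between values}
The first result is standard, compare \cite{st}. We include its short proof.

\begin{theorem}\label{th:oe}
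We have $J=TJ$, and $J\le u$ for every $u\ge0$ with $Tu\le u$. Moreover, $J(x)$ is
the least expected cost that the controller can guarantee from $x$. A stationary
policy is optimal if and only if it uses only optimal actions.
\end{theorem}

\begin{proof}
The operator $T$ is monotone. It commutes with increasing limits, because all sums
and action sets are finite. Hence $J=TJ$. If $u\ge0$ and $Tu\le u$, then
$T^k0\le u$ for all $k$, so $J\le u$.

By backward induction the adversary can secure $T^k0(x)$ in the first $k$ stages.
Thus no policy guarantees less than $J(x)$. If the controller uses only optimal
actions, then the accumulated cost plus the current value of $J$ (zero after
stopping) is a non-negative supermartingale, whatever the adversary does. The
expected total cost is therefore at most $J(x)$. Finally, if she uses
$a\notin A^*(x)$ in $x$, then the adversary secures $L_aT^k0(x)$, and this tends to
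$L_aJ(x)>J(x)$.
\end{proof}

For $N\ge1$ we consider linear forms in the real variables $u_*$ and $u_x$,
$x\in X_{\le N+1}$. Let $\mathcal L_N$ be the finite set consisting of
\begin{itemize}
\item[(i)] the forms $c(x,a)u_*+\sum_{x'}q(x'|x,a)u_{x'}-u_x$ for $x\in X_{\le N}$
and $a\in A(x)$;
\item[(ii)] all forms with integer coefficients of modulus at most $N$.
\end{itemize}
Let $\mathcal Z_N$ be the set of those $\ell\in\mathcal L_N$ which vanish at the
point $(1,J)$, that is, at $u_*=1$, $u_x=J(x)$. For $\mathcal S\subset\mathcal L_N$
we write $\nul(\mathcal S)$ for the dimension of the common kernel of the forms
in $\mathcal S$.

\begin{lemma}\label{lem:null}
For every $N\ge1$ it holds that $\nul(\mathcal Z_N)\le d+1$.
\end{lemma}

\begin{proof}
Let $u$ lie in the common kernel of $\mathcal Z_N$, with $u_*=0$ and $u_x=0$ for
$x\in X_{N+1}$. By (A1) it suffices to show that $u=0$. Suppose not. Replacing $u$
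by $-u$ if necessary, we may assume that $\max_xu_x>0$. Let $C\subset X_{\le N}$ be
the set on which the maximum is attained.

If $J(x)=0$, then the form $u_x$ belongs to $\mathcal Z_N$, so $x\notin C$. Hence
$J>0$ on $C$. If $x\in C$ and $a\in A^*(x)$, then the corresponding form (i) belongs
to $\mathcal Z_N$. This gives $u_x=\sum_{x'}q(x'|x,a)u_{x'}$, and so
\begin{equation}\label{closed}
q(C|x,a)=1\qquad\mbox{for }x\in C,\ a\in A^*(x).
\end{equation}
Choose $\varepsilon>0$ smaller than all the numbers $J(x)$ and $|L_aJ(x)-J(x)|$ with
$x\in C$ and $a\in A(x)\setminus A^*(x)$. Put $J':=J-\varepsilon 1_C\ge0$.

Outside $C$ we have $TJ'\le TJ=J'$. Let $x\in C$. By \eqref{closed},
$L_aJ'(x)=J'(x)$ for every $a$ in the non-empty set $A^*(x)$. This yields
$TJ'(x)\le J'(x)$ if $x$ belongs to the controller. If $x$ belongs to the adversary,
then the remaining actions satisfy $L_aJ'(x)\le L_aJ(x)<J(x)-\varepsilon$, and the
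same conclusion holds. Thus $TJ'\le J'$, and Theorem \ref{th:oe} implies $J\le J'$.
This is a contradiction.
\end{proof}

The bound in Lemma \ref{lem:null} does not depend on $N$. This is what allows us to
recognise ties.

\begin{theorem}\label{th:dec}
There is an algorithm which, given states $x_1,\ldots,x_r$ and rational numbers
$b_0,\ldots,b_r$, decides whether $b_0+\sum_{i=1}^rb_iJ(x_i)$ is negative, zero or
positive.
\end{theorem}

\begin{proof}
By (A2) we can find the sign of a number of this kind once we know that it is
non-zero. After clearing denominators, it therefore suffices to decide whether
$\ell(1,J)=0$ for a given integer form $\ell$.

By Lemma \ref{lem:null} the integers $k_N:=\nul(\mathcal Z_N)$ are bounded. Put
$k^*:=\limsup_Nk_N$, and fix $N_0$ such that $k_N\le k^*$ for all $N\ge N_0$. The two
integers $k^*$ and $N_0$ are written into the program.

For $N,j\ge1$ we can compute the set
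$$\mathcal S_{N,j}:=\big\{\ell'\in\mathcal L_N:\
|\ell'(1,J^{(j)})|\le2^{-j}\|\ell'\|_1\big\},$$
where $\|\ell'\|_1$ is the sum of the moduli of the coefficients. We can also compute
$\nul(\mathcal S_{N,j})$. By (A2) we have $\mathcal Z_N\subset\mathcal S_{N,j}$. Since
$\mathcal L_N$ is finite, the two sets are equal for all sufficiently large $j$.

Given $\ell$, the algorithm runs through all pairs $(N,j)$ until it finds one with
\begin{equation}\label{search}
N\ge N_0,\qquad \ell\in\mathcal L_N,\qquad \nul(\mathcal S_{N,j})=k^*.
\end{equation}
The search ends, because $\ell\in\mathcal L_N$ for all large $N$ and $k_N=k^*$ for
infinitely many $N$. For a pair satisfying \eqref{search} we have
$$k^*=\nul(\mathcal S_{N,j})\le\nul(\mathcal Z_N)\le k^*.$$
The common kernel of $\mathcal S_{N,j}$ is contained in that of $\mathcal Z_N$ and has
the same dimension, so the two kernels coincide. The latter contains $(1,J)$. Hence
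every form in $\mathcal S_{N,j}$ vanishes at $(1,J)$, which means that
$\mathcal S_{N,j}=\mathcal Z_N$. Consequently, $\ell(1,J)=0$ if and only if
$\ell\in\mathcal S_{N,j}$.
\end{proof}

\begin{remark}
Fixing the largest count that occurs infinitely often is a classical device in
computability theory, see the theorem of Meyer in \cite{lo} and Chaitin \cite{ch}.
What is specific here is the quantity being counted, together with
Lemma \ref{lem:null}. Without knowing $k^*$ and $N_0$, one can still fix $N$ and
print $\mathcal S_{N,j}$ whenever $\nul(\mathcal S_{N,j})$ reaches a new maximum. This
produces at most $d+2$ guesses for $\mathcal Z_N$, however large $N$ is, and the last
guess is correct.
\end{remark}

\subsection{Optimal policy and applications}

\begin{theorem}\label{th:pol}
Under (A1) and (A2) the map $x\mapsto A^*(x)$ is computable. In particular, the
controller has a computable optimal stationary policy.
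\end{theorem}

\begin{proof}
Apply Theorem \ref{th:dec} to $L_aJ(x)-J(x)$ for each $a\in A(x)$. By
Theorem \ref{th:oe}, the policy which selects the first element of $A^*(x)$ is
optimal.
\end{proof}

Together with Remark \ref{rem:ruin} this gives our main result.

\begin{corollary}\label{cor:ruin}
Every solvency game has a computable optimal stationary policy. The same is true
for the player who minimises the ruin probability in any surplus model with
regimes, in particular in any one-counter Markov decision process or turn-based
one-counter game. For each such model, the set of optimal actions is computable
from the state, and the optimal ruin probability in any given state can be compared
exactly with any given rational number.
\end{corollary}

Next we adjoin the time or the accumulated reward to a finite model, in the manner
of \cite{bj}.

\begin{corollary}\label{cor:ext}
Consider a Markov decision process with a finite state space $S$ and finite action
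sets.
\begin{itemize}
\item[a)] Let the transition probabilities and the rewards $r_n$ at time $n$ be
rational and computable from $n$. Suppose that $\sum_{k\ge n}\max|r_k|$ is bounded by
a computable rational sequence tending to zero. Then some computable Markov policy
maximises the expected total reward.
\item[b)] Let the model be stationary, with rational transition probabilities and
integer rewards, and suppose that it stops almost surely under every policy. Let
$U:\Z\to\Q$ be computable, bounded above and of at most polynomial growth. Then the
expected utility of the total reward is maximised by a computable policy, which
depends only on the current state and the reward accumulated so far.
\end{itemize}
\end{corollary}

\begin{proof}
a) Take $X_n=S\times\{n\}$ and the costs $\max|r_n|-r_n$. On $X_n$ we have
$0\le J-T^k0\le2\sum_{i\ge n+k}\max|r_i|$, so (A2) holds.

b) Let $m\ge1$ bound the moduli of the rewards, and let $K$ be a rational upper bound
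for $U$. Take $X_n=\{(s,y)\in S\times\Z: nm\le|y|<(n+1)m\}$, where $y$ is the
accumulated reward. Then (A1) holds with $d=2m|S|$. When the process stops with
total reward $y$, charge $K-U(y)$. In a finite model which stops almost surely under
every policy, the stopping time has a geometric tail uniformly over all policies.
Hence, for suitable constants $C,p\in\N$ and a rational $\theta<1$,
$$0\le J(s,y)-T^k0(s,y)\le C\sum_{i\ge k}\theta^i(1+|y|+mi)^p .$$
This gives (A2). In both cases Theorem \ref{th:pol} applies.
\end{proof}

Part a) covers general discount sequences. In this setting ties may prevent any
finite forecast horizon from certifying an optimal action, see \cite{cssg}. Part b)
covers the probability of reaching a target and the expected shortfall below it.

\begin{remark}\label{rem:width}
Assumption (A1) cannot be replaced by any condition that merely lets the layers grow
slowly. Take a computable increasing sequence $(n_e)$, as sparse as one likes. In
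the layer $n_e$ place a state with a choice between two chains, labelled $0$ and $1$.
Each chain advances by one layer or stops, with probability $1/2$ each. Chain $i$
charges a unit cost in its $k$th state if the $e$th Turing machine halts in exactly
$k$ steps with output $i$. All other costs are zero. Then (A2) holds. But every
optimal stationary policy separates the machines with output $0$ from those with
output $1$, and these two sets are computably inseparable \cite{ro}.
\end{remark}

\section{Solvency Games}

The program in Theorem \ref{th:dec} contains two constants which we did not compute,
and it performs an unbounded search. We now show that both features are unavoidable,
already for solvency games.

\subsection{Optimality equation and the simulation of a queue}
A \emph{queue automaton} has control states $0,\ldots,g'-1$ and a non-empty queue of
letters from $\{0,\ldots,g-1\}$. It starts in state $0$ with the single letter $0$ in
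the queue. If the control state is $\sigma$ and the first letter is $b$, we call
$t=g\sigma+b\in\{0,\ldots,N-1\}$ the current \emph{digit}, where now $N:=gg'$. Some
digits are \emph{final} and make the automaton stop. For every other digit $t$ it
removes the first letter, appends a non-empty word, moves to a state $\sigma_t$ and
emits a \emph{signal} $o(t)\in\{-1,0,1\}$. The word depends only on $t$. The automaton
is \emph{clean} if, in case it stops, its queue then consists of zeros.

We consider Turing machines with a one-sided tape, initially blank, which emit a
signal $+1$ or $-1$ on entering certain designated states.

\begin{lemma}\label{lem:queue}
From such a Turing machine one can compute a clean queue automaton which stops if
and only if the machine halts, and whose non-zero signals are those of the machine,
in the same order.
\end{lemma}

\begin{proof}
This is the usual simulation. Write a configuration as a word of non-zero letters,
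one for each cell, with the state recorded in the scanned cell and with a blank cell
at the right end. The first step of the automaton loads the initial configuration,
followed by a marker. After one move of the machine, each letter is a function of the
old letter and its two neighbours. The automaton keeps the last two removed letters
in its control, and on removing a third one it appends the updated middle letter. In
place of the marker it appends a blank cell and the marker. It emits the signal of
the machine, if any, when it writes the scanned cell.

If the machine halts, the automaton enters a state in which each non-zero letter is
removed and a $0$ is appended, and in which the letter $0$ gives a final digit. When
this digit is met, the queue contains only zeros.
\end{proof}

Fix a clean automaton and a rational $\beta$ with $0<\beta\le1/(20N)$. We encode the
control state $\sigma$ and the queue $b_0\ldots b_{L-1}$ by a discounted sum and a
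discount factor,
$$y:=g\sigma+\sum_{i=0}^{L-1}b_i\beta^i,\qquad \varepsilon:=\beta^{L-1}.$$
If the digit $t$ appends the word $b_0'\ldots b'_{l-1}$, put $h_t:=g\sigma_t$,
$w_t:=\sum_ib_i'\beta^i$ and $\lambda_t:=\beta^{l-1}$. For final $t$ put $h_t=w_t=0$.
A step with digit $t$ transforms the code into
\begin{equation}\label{step}
y'=\frac{y-t}{\beta}+h_t+w_t\varepsilon,\qquad \varepsilon'=\lambda_t\varepsilon .
\end{equation}
Up to the appended terms, the first formula is the recursion for the accumulated
payments in \cite[Section 4]{bj}.

Let $(y_n,\varepsilon_n)$ be the code after $n$ steps, and let $o_n$ be the signal
emitted in the $n$th step, with $o_0:=0$. Put
$$\xi_n:=(1,\ y_n,\ \varepsilon_n,\ y_n\varepsilon_n,\ \varepsilon_n^2,\ o_n)\in\R^6 .$$
Then $y_0=0$, $\xi_0=(1,0,1,0,1,0)$ and $\|\xi_n\|_\infty\le N$. By \eqref{step}, a step
with a non-final digit $t$ acts on this vector by a matrix $B_t$. For final $t$ put
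$B_t:=0$. Furthermore, define
$$R_t:=y^2-D_t^2,\qquad\mbox{where}\quad D_t:=y-t+\beta(h_t+w_t\varepsilon).$$
The term $y^2$ cancels. Indeed, with $e_t:=t-\beta h_t$ we have
$$R_t=-e_t^2+2e_ty+2e_t\beta w_t\varepsilon-2\beta w_t\,y\varepsilon-\beta^2w_t^2\varepsilon^2,$$
and we regard $R_t$ as a linear form on $\R^6$. Since $0\le h_t\le N$ and
$0\le w_t\le2N$, the operator norms with respect to the maximum norm satisfy
\begin{equation}\label{norms}
\|R_t\|\le10N^2,\qquad\|\beta B_t\|\le12N .
\end{equation}

\begin{lemma}\label{lem:gap}
If $s$ is the digit after $n$ steps, then $R_s(\xi_n)\ge R_t(\xi_n)+\frac12$ for all
$t\ne s$.
\end{lemma}

\begin{proof}
We have $0\le y_n-s\le2N\beta$. Hence $D_t-(s-t)\in[0,5N\beta]\subset[0,\frac14]$ for
every $t$. Thus $D_s^2\le\frac1{16}$, while $D_t^2\ge\frac9{16}$ for $t\ne s$.
\end{proof}

For $v\in\R^7$ let $\bar v$ be the mean of its coordinates, and let $\one$ be the
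vector of ones. Fix a non-constant $v_0\in\Q^7$. Choose a rational isomorphism $E$ from
$\R^6$ onto $\{v:\bar v=0\}$ with $E\xi_0=v_0-\bar v_0\one$, and put
$\Lambda v:=E^{-1}(v-\bar v\one)$. Let $K\ge1$ be an integer bound for $\|E\|$ and
$\|\Lambda\|$. None of these depends on $\beta$, so we may now set
$$\kappa:=\frac1{200N^2K},\qquad\beta:=\frac{\kappa}{100N^2K^2}.$$
Define rational $7\times7$ matrices $M_t$ and an operator $\Phi$ by
$$M_tv:=\big(\bar v-\kappa R_t(\Lambda v)\big)\one+\beta^2EB_t\Lambda v,
\qquad \Phi(v)_i:=\min_{0\le t<N}(M_tv)_i .$$

\begin{theorem}\label{th:sim}
The matrices $M_t$ are stochastic. If the automaton makes at least $n$ steps, then
$v_n:=\Phi^n(v_0)$ is given by
\begin{equation}\label{iter}
v_n=\big(\bar v_0+\kappa\beta^{2n}y_n^2\big)\one+\beta^{2n}E\xi_n .
\end{equation}
If it stops after exactly $n$ steps, then $v_{n+1}=\bar v_0\one$.
\end{theorem}

\begin{proof}
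Since $\Lambda\one=0$, we have $M_t\one=\one$. By \eqref{norms} each entry of $M_t$
differs from $\frac17$ by at most $10N^2K\kappa+12NK^2\beta<\frac17$. So $M_t$ is
stochastic.

Formula \eqref{iter} holds for $n=0$. Assume it for $n$, and let $s$ be the current
digit. Then $\Lambda v_n=\beta^{2n}\xi_n$, and for $t\ne s$
$$M_tv_n-M_sv_n=\beta^{2n}\Big(\kappa\big(R_s(\xi_n)-R_t(\xi_n)\big)\one
+\beta^2E(B_t-B_s)\xi_n\Big).$$
By Lemma \ref{lem:gap} and \eqref{norms}, every coordinate of the bracket is at least
$\kappa/2-24KN^2\beta>0$. Thus $s$ is the minimiser in all seven coordinates. Since
$y_n^2-R_s(\xi_n)=D_s^2$, we obtain
$$v_{n+1}=M_sv_n=\big(\bar v_0+\kappa\beta^{2n}D_s^2\big)\one+\beta^{2n+2}EB_s\xi_n .$$
If $s$ is not final, then $D_s=\beta y_{n+1}$ by \eqref{step}, and $B_s\xi_n=\xi_{n+1}$.
If $s$ is final, then $B_s=0$, and $D_s=y_n-s=0$ because the automaton is clean.
\end{proof}

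\begin{remark}
Several ingredients are known. Simulating machines by piecewise affine maps goes back
to \cite{kcg}. Making a matrix stochastic by adding a constant matrix is a device of
Turakainen \cite{tu}. Computing with differences from a common offset inside value
iteration appears in \cite{bknps}. The telescoping of the squares is related to the
representation of a parabola by sawtooth functions in \cite{ya}.
\end{remark}

\subsection{Optimal policy and its complexity}
We store the coordinates of $v_n$ in the residue classes of the capital modulo $20$.
Two further classes let the capital climb to higher levels. A climbing component was
used for a related purpose in \cite{pb}.

\begin{theorem}\label{th:game}
From a queue automaton which never stops one can compute a solvency game with gains
in $\{-28,\ldots,30\}$ and two distinguished bets $a_+,a_-$ with the following
property. For every $n\ge0$, the set of optimal bets at capital $20n+39$ is
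$\{a_+\}$, $\{a_-\}$ or $\{a_+,a_-\}$, according as the first non-zero term of
$o_n,o_{n+1},\ldots$ equals $+1$, equals $-1$ or does not exist.
\end{theorem}

\begin{proof}
Put $\delta:=2^{-20}$, $\eta:=2^{-24}$ and $\rho:=\eta^2$. Apply Theorem \ref{th:sim} with
$v_0(i):=2^{i-11}-\delta$, $i=1,\ldots,7$. Since the $M_t$ are stochastic, all
coordinates of all $v_n$ lie in $[\delta,1]$. As $\kappa K<\frac17$ and $\Lambda\one=0$,
the formula
$$\langle\mu^\pm,v\rangle=\bar v\mp\kappa(\Lambda v)_6$$
defines two probability vectors $\mu^\pm$. Let
$$W_n^\pm:=(1-\rho)\sum_{k\ge0}\rho^k\langle\mu^\pm,v_{n+k}\rangle\in[\delta,1].$$
By \eqref{iter},
\begin{equation}\label{sign}
W_n^--W_n^+=2\kappa(1-\rho)\beta^{2n}\sum_{k\ge0}(\rho\beta^2)^ko_{n+k}.
\end{equation}
Since $\rho\beta^2<\frac12$, this number has the sign of the first non-zero term of
$o_n,o_{n+1},\ldots$, and it is zero if there is none.

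\smallskip\noindent\emph{Step 1: the bets.}
Each bet is specified by a \emph{type} $r\in\{10,\ldots,20\}$ and a measure $\nu$ on
$\Z$. In the following list $j$ runs through $1,\ldots,7$.
\begin{itemize}
\item For $i=1,\ldots,7$ and each digit $t$, a bet of type $9+i$ with
$\nu(j-i-20)=\eta M_t(i,j)$.
\item A bet of type $r=17$ with $\nu(j-r-11)=\eta(1-\rho)\mu_j^+$ and $\nu(20)=\eta$,
and a bet of type $r=18$ given by the same formulas with $\mu^-$.
\item The bets $a_+$ and $a_-$ of type $19$, with $\nu(-22)=\eta$ and $\nu(-21)=\eta$,
respectively.
\item A bet of type $20$ with $\nu=0$.
\end{itemize}
In all cases $\nu$ is supported in $[-28,20]$. Moreover, $m_0:=\sum_k\nu(k)\le2\eta$ and
$m_1:=\sum_k2^k\nu(k)\le\frac18$. Put
$$\alpha':=\frac{1-m_1-(1-m_0)2^{-r}}{2^{40-r}-2^{-r}}\in(0,2^{-19}),\qquad
\alpha:=1-m_0-\alpha'\ge\tfrac12 .$$
Let $p_a$ be the measure obtained from $\nu$ by adding the mass $\alpha$ at $-r$ and the
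mass $\alpha'$ at $40-r$. Then $\sum_kp_a(k)=\sum_k2^kp_a(k)=1$. We define the law of the
bet by $q_a(k):=2^kp_a(k)$, so that $p_a$ is its exponential tilt. The bet is called
\emph{proper} at $x$ if $x\equiv r\pmod{20}$.

\smallskip\noindent\emph{Step 2: a candidate for the value.}
For $x<0$ put $u(x):=2^x-\delta$. For $n\ge0$ and $0\le r'\le19$ put
$$u(20n+r'):=\begin{cases}
0,& r'=0,\\
\delta\eta^n/4,& r'=1,\ldots,9,\\
\eta^{n+1}v_{n+1}(r'-9),& r'=10,\ldots,16,\\
\eta^{n+1}W_n^+,& r'=17,\\
\eta^{n+1}W_n^-,& r'=18,\\
\eta\min\{u(20n-3),u(20n-2)\},& r'=19.
\end{cases}$$
The first and the third line are also valid for $n=-1$. Note that $u\ge-\delta$
everywhere and $u\ge0$ on $[-20,\infty)$. In addition,
\begin{equation}\label{size}
\delta\eta^{n+1}\le u(20n+r')\le\eta^{n+1}\qquad(n\ge0,\ 10\le r'\le19),
\end{equation}
\begin{equation}\label{lower}
u(20(n-1)+r')\ge\delta\eta^n\qquad(n\ge0,\ 1\le r'\le19).
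\end{equation}
Write $P_au(x):=\sum_kp_a(k)u(x+k)$, and let $x=20n+r'\ge0$.

Suppose first that $a$ is proper at $x$. The jumps $-r$ and $40-r$ then lead to
multiples of $20$ which are at least $-20$, where $u$ vanishes. So only $\nu$
contributes. In the order of the list in Step 1, the values of $P_au(x)$ are
$$\eta^{n+1}(M_tv_n)_i,\qquad
\eta^{n+1}\big((1-\rho)\langle\mu^\pm,v_n\rangle+\rho W^\pm_{n+1}\big)=\eta^{n+1}W_n^\pm,$$
then $\eta u(20n-3)$ for $a_+$ and $\eta u(20n-2)$ for $a_-$, and finally $0$. Hence, on
the set $G$ of all $x\ge0$ with residue in $\{0,10,\ldots,19\}$, the minimum of
$P_au(x)$ over the proper bets equals $u(x)$. Moreover, proper bets lead only to $G$ or
to ruin.

Suppose next that $a$ has type $r$ and is not proper at $x$. We claim that
$P_au(x)>u(x)$. Negative values of $u$ can be reached only through $\nu$, and only if
$x\le7$. They contribute at least $-2\eta\delta$. If $r'<r$, then \eqref{lower} applies
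to the point $x-r$, and
$$P_au(x)\ge\delta\eta^n\big(\tfrac12-2\eta\big)>\delta\eta^n/4\ge u(x).$$
If $r'>r$, then $x\ge11$ and $x-r=20n+(r'-r)$ with $1\le r'-r\le9$. By \eqref{size},
$$P_au(x)\ge\delta\eta^n/8>\eta^{n+1}\ge u(x).$$
This proves the claim.

\smallskip\noindent\emph{Step 3: verification.}
Put $f(x):=2^{-x}(\delta+u(x))$. Then $f\ge0$, $f=1$ on the negative integers, and
$f(x)\to0$ as $x\to\infty$. Furthermore,
$$\sum_kq_a(k)f(x+k)=2^{-x}\big(\delta+P_au(x)\big).$$
By Step 2 this is at least $f(x)$ for all $x\ge0$ and all $a$. The inequality is strict
for improper bets, and for $x\in G$ equality holds for some proper bet.

We show that $f\le\psi$. Otherwise $f-\psi$ has a positive maximum. Let $x\ge0$ be the
smallest point at which it is attained, and let $a$ be optimal at $x$. Then
$$(f-\psi)(x)\le\sum_kq_a(k)(f-\psi)(x+k).$$
This is impossible, because $a$ has a negative gain with positive probability.

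In particular, $f\le1$. The function which equals $f$ on $G$ and $1$ at all other
capitals is therefore a non-negative supersolution of the optimality equation. By
Theorem \ref{th:oe} it dominates $\psi$. Thus $\psi=f$ on $G$.

Now let $x=20n+39\in G$. An improper bet satisfies
$$\sum_kq_a(k)\psi(x+k)\ge\sum_kq_a(k)f(x+k)>\psi(x),$$
so it is not optimal. The proper bets are $a_\pm$. They lead only to $G$, and so
$$\sum_kq_{a_\pm}(k)\psi(x+k)=2^{-x}\big(\delta+\eta^{n+2}W_n^\pm\big).$$
The assertion follows from \eqref{sign}.
\end{proof}

\begin{corollary}\label{cor:neg}
Consider solvency games with gains in $\{-28,\ldots,30\}$.
\begin{itemize}
\item[a)] No algorithm takes such a game as input and returns a bet which is optimal at
capital $39$. In particular, a program for an optimal policy cannot be computed from
the game.
\item[b)] For every computable $b:\N_0\to\N_0$ there is such a game in which every
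program for an optimal stationary policy needs more than $b(x)$ steps for infinitely
many capitals $x$.
\end{itemize}
\end{corollary}

\begin{proof}
We number the bets so that $a_+$ always comes first.

a) Given $e$, build a machine which never halts and which simulates the $e$th Turing
machine. It emits $+1$ if the latter halts with output $1$, emits $-1$ if it halts with
output $0$, and emits nothing else. Apply Lemma \ref{lem:queue} and
Theorem \ref{th:game}. If an algorithm as in a) existed, the set of $e$ for which it
returns $a_+$ would be decidable. This set would separate the two computably
inseparable sets of Remark \ref{rem:width}.

b) Let $\Pi_1,\Pi_2,\ldots$ be an effective list in which every program occurs infinitely
often. We describe a machine which works in phases $e=1,2,\ldots$ and emits one signal
at the end of each phase. By the recursion theorem \cite{ro} it may use its own
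description, and hence that of its queue automaton.

Put $n_1:=0$. In phase $e\ge2$ the machine simulates this automaton, without emitting
anything, up to the $(e-1)$st non-zero signal. It lets $n_e$ be the number of the
following step. The simulation ends, because the machine has already emitted $e-1$
signals. In every phase $e$ the machine then runs $\Pi_e$ on the input $x_e:=20n_e+39$ for
$b(x_e)$ steps. It emits $-1$ if $\Pi_e$ has returned $a_+$ by then, and $+1$ otherwise.

The first non-zero term of $o_{n_e},o_{n_e+1},\ldots$ is the signal of phase $e$. By
Theorem \ref{th:game}, $\Pi_e$ does not return an optimal bet at $x_e$ within $b(x_e)$
steps. The capitals $x_e$ are distinct, and the assertion follows.
\end{proof}

\section{Value Iteration}

Consider a finite Markov decision process with $d$ non-terminal states, a target and a
sink, and suppose that a terminal state is reached almost surely under every policy.
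Let $\Psi:[0,1]^d\to[0,1]^d$ be the Bellman operator for the maximal, or the minimal,
probability of reaching the target. Varonka and Watanabe \cite{vw} ask whether one can
decide, for rational vectors $v$ and $v'$, if $\Psi^n(v)=v'$ for some $n$. They show that
one can if $d=2$, if $v'$ is not the fixed point of $\Psi$, or if $v$ and $v'$ are
comparable in the coordinatewise order. Theorem \ref{th:sim} settles the general
question.

\begin{theorem}
The problem is undecidable for $d=6$, both for maximal and for minimal probabilities.
This holds already for $v=(1,0,\frac12,\frac12,\frac12,\frac12)$ and the fixed point
$v'=\frac12\one$.
\end{theorem}

\begin{proof}
Given a Turing machine, take the clean automaton from Lemma \ref{lem:queue}. The last
coordinate of $\xi_n$ enters neither the forms $R_t$ nor the other coordinates of
$B_t\xi_n$. We may therefore delete it, and Theorem \ref{th:sim} holds with the same proof
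on $\R^6$ in place of $\R^7$. Apply it with $v_0:=v-\frac12\one$, so that $\bar v_0=0$. If
the machine halts, then $v_n=0$ for some $n$. Otherwise \eqref{iter} gives
$\Lambda v_n=\beta^{2n}\xi_n\ne0$ for all $n$.

Let the action $t$ lead from $i$ to $j$ with probability $\frac12M_t(i,j)$, and to the
target and the sink with probability $\frac14$ each. For minimal probabilities we get
$\Psi=\frac12\Phi+\frac14\one$. Since $\Phi$ is positively homogeneous and commutes with
the addition of constants,
$$\Psi^n(v)=\tfrac12\one+2^{-n}v_n .$$
Thus $v'$ is reached if and only if the machine halts. For maximal probabilities start
instead from $v_0:=\frac12\one-v$ and use $\max_t(M_tw)_i=-\Phi(-w)_i$. This gives
$\Psi^n(v)=\frac12\one-2^{-n}v_n$, and the same conclusion follows.
\end{proof}

\section{Concluding remarks}

In this paper we have determined how far optimal play in solvency games can be carried
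out by a program. Every game admits one, and ties are no obstacle, because the
optimality equation on the extended state space has boundedly many degrees of freedom.
Beyond computability nothing general can be promised: the program cannot be derived from
the game, and there is no computable bound on its running time. An algorithm that works
for a whole class of games must therefore rely on additional structure, as those in
\cite{glmow} do.

Some questions remain. We have not tried to minimise the range of gains in
Theorem \ref{th:game}, and we do not know the smallest maximal gain for which
Corollary \ref{cor:neg} holds. For a player who maximises the probability of ruin,
Theorem \ref{th:pol} computes the actions that preserve the value. Using such actions is
not sufficient for optimality, and we have not treated her policies. The power utility
model of \cite{bj} has layers of growing size, so it lies outside our assumptions.
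Finally, exact termination of value iteration is decidable for two states and
undecidable for six, and the cases in between are not settled here.

\small
\begin{thebibliography}{99}

\bibitem{bknps} N. Balaji, S. Kiefer, P. Novotn\'y, G.A. P\'erez, M. Shirmohammadi (2019).
On the complexity of value iteration, {\it Proc. ICALP 2019}, LIPIcs {\bf 132}, 102:1-102:15.

\bibitem{bj} N. B\"auerle, A. Ja\'skiewicz (2015). Risk-sensitive dividend problems,
{\it Europ. J. Oper. Res.} {\bf 242}, 161-171.

\bibitem{br} N. B\"auerle, U. Rieder (2014). More risk-sensitive Markov decision processes,
{\it Math. Oper. Res.} {\bf 39}, 105-120.

\bibitem{bksv} N. Berger, N. Kapur, L.J. Schulman, V.V. Vazirani (2008). Solvency games,
{\it Proc. FSTTCS 2008}, LIPIcs {\bf 2}, 61-72.

\bibitem{bbek} T. Br\'azdil, V. Bro\v{z}ek, K. Etessami, A. Ku\v{c}era (2013). Approximating
the termination value of one-counter MDPs and stochastic games, {\it Inform. and Comput.}
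{\bf 222}, 121-138.

\bibitem{bbekw} T. Br\'azdil, V. Bro\v{z}ek, K. Etessami, A. Ku\v{c}era, D. Wojtczak (2010).
One-counter Markov decision processes, {\it Proc. SODA 2010}, 863-874.

\bibitem{ch} G.J. Chaitin (1976). Information-theoretic characterizations of recursive
infinite strings, {\it Theoret. Comput. Sci.} {\bf 2}, 45-48.

\bibitem{cssg} T. Cheevaprawatdomrong, I.E. Schochetman, R.L. Smith, A. Garcia (2007).
Solution and forecast horizons for infinite-horizon nonhomogeneous Markov decision
processes, {\it Math. Oper. Res.} {\bf 32}, 51-72.

\bibitem{glmow} Q. Guilmant, F. Luca, R. Mayr, J. Ouaknine, J. Worrell (2026). On periodic
and aperiodic optimal strategies in solvency games, arXiv:2609.19438.

\bibitem{kcg} P. Koiran, M. Cosnard, M. Garzon (1994). Computability with low-dimensional
dynamical systems, {\it Theoret. Comput. Sci.} {\bf 132}, 113-128.

\bibitem{ku} A. Ku\v{c}era (2012). Playing games with counter automata, {\it Proc.
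Reachability Problems 2012}, LNCS {\bf 7550}, 29-41.

\bibitem{lo} D.W. Loveland (1969). A variant of the Kolmogorov concept of complexity,
{\it Inform. and Control} {\bf 15}, 510-526.

\bibitem{pb} J. Piribauer, C. Baier (2024). Positivity-hardness results on Markov decision
processes, {\it TheoretiCS} {\bf 3}, Article 9.

\bibitem{ro} H. Rogers, Theory of Recursive Functions and Effective Computability,
McGraw-Hill, New York, 1967.

\bibitem{st} R.E. Strauch (1966). Negative dynamic programming, {\it Ann. Math. Statist.}
{\bf 37}, 871-890.

\bibitem{tu} P. Turakainen (1969). Generalized automata and stochastic languages,
{\it Proc. Amer. Math. Soc.} {\bf 21}, 303-309.

\bibitem{vw} A. Varonka, K. Watanabe (2025). On piecewise affine reachability with Bellman
operators, arXiv:2502.19923.

\bibitem{ya} D. Yarotsky (2017). Error bounds for approximations with deep ReLU networks,
{\it Neural Networks} {\bf 94}, 103-114.

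\end{thebibliography}

\end{document}
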